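\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\F{\mathcal{F}}
\def\bN{\mathbf{N}}
\def\Cov{\mathrm{Cov}}
\def\I{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of a concentration inequality\\
for measures of a Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $Z$ be the union of the particles of a Poisson process of closed
sets and let $\rho$ be a measure on the underlying space. Gieringer and Last
proved a concentration inequality for $\rho(Z)$ which reflects the overlap of
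the particles. We give a short elementary proof of this inequality, and of its
extension to Lipschitz functions of $\rho(Z)$, under the original assumptions.
The proof shares each covered point equally among the particles containing it
and then applies the Mecke formula.
\end{abstract}

\section{Introduction}

Let $\eta$ be a Poisson process whose points, called {\em particles}, are closed
subsets of a locally compact separable space $\Y$, and let $\Lambda$ be its
$\sigma$-finite intensity measure. Together the particles form the
{\em Boolean model}
\begin{align*}
Z:=\bigcup_{K\in\eta}K;
\end{align*}
see \cite{LP,Mat} for background. Given a measure $\rho$ on $\Y$ with
$\int\rho(K)\,\Lambda(dK)<\infty$, we are interested in the fluctuations of
$F:=\rho(Z)$.

For the volume of a stationary Boolean model, Heinrich \cite{Hei} derived
exponential tail bounds from cumulant estimates. In the general setting, the main
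theorem of Gieringer and Last \cite[Theorem 3.4]{GL} states that
\begin{align}\label{intro1}
\P(F-\E[F]\ge r)\le
\exp\Big(\inf_{0<s<s_0}\Big(\int(e^{su}-1-su)\,\nu^*(du)-sr\Big)\Big),\quad r>0.
\end{align}
Here $s_0$ is the threshold for exponential integrability of the large particles,
and $\nu^*$ is the intensity measure of the sizes $\rho(K)$, where each particle
is discounted according to how heavily its points tend to be covered. The
definitions are given in Section \ref{sgeneral}. Without the discount,
\eqref{intro1} follows from a result of Wu \cite{Wu}; see \cite[Remark 3.7]{GL}.

Following \cite{HP}, the proof in \cite{GL} starts from a covariance identity for
Poisson functionals, which in turn rests on the Fock space representation.
Combined with an entropy inequality from \cite{Mas}, the identity yields a tail
bound for general Poisson functionals. This bound is applied to a truncated
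model, once its square integrability conditions have been checked with the help
of the Poincar\'e inequality, and a limit argument removes the truncation. The
same general bound underlies the results on Poisson cylinders in \cite{BBGT}. An
approach through $\Phi$-Sobolev inequalities, for cylinder bases of bounded
volume, can be found in \cite{GST}. We are not aware of a second proof of
\eqref{intro1} in its full generality.

In this note we deduce \eqref{intro1} from the inequality
\begin{align}\label{intro2}
\E[Fg(F)]\le\int u\,\E[g(F+u)]\,\nu^*(du)
\end{align}
for increasing functions $g\ge0$. There are three steps. First, we write $F$ as a
sum over the particles by giving each of the $n$ particles covering a point the
fraction $1/n$ of that point. Second, the Mecke formula and Chebyshev's
inequality for monotone functions of a single random variable turn this sum into
\eqref{intro2}. Third, for $g(x)=e^{sx}$ we read \eqref{intro2} as a linear
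differential inequality for $\E[e^{sF}]$ and integrate it. The Poisson covariance
identity, the entropy and Poincar\'e inequalities and the truncation are not
needed. The Lipschitz version \cite[Theorem 3.5]{GL} follows from \eqref{intro2}
as well, by an argument on the real line. The bounds for arbitrary Poisson
functionals in \cite[Section 2]{GL} are neither used nor reproved.

Each step has a history. Weighting by the reciprocal of the multiplicity is the
device behind the harmonic mean formula of Aldous \cite{Ald} and the coverage
estimators in \cite{KLM}. Janson \cite{Jan} used a correlation inequality to
control the logarithmic derivative of a Laplace transform. Closest to our argument
is the method of bounded size bias couplings of Ghosh and Goldstein \cite{GG1},
and our third step is the computation of Arratia and Baxendale
\cite[Section 4]{AB} with a random increment in place of a constant. Building on a
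coupling from \cite{GP}, that method was applied in \cite{BGI,GG2} to the volume
covered by a fixed number of randomly placed balls. Our contribution is
\eqref{intro2}, which allows unbounded particle sizes and measures $\rho$ that are
not $\sigma$-finite, and which produces exactly the measure $\nu^*$.

\section{Correlation of Poisson functionals}\label{spoisson}

Let $\Lambda$ be a $\sigma$-finite measure on a measurable space $\X$ and fix
measurable sets $B_n\uparrow\X$ with $\Lambda(B_n)<\infty$. We write $\bN$ for the
set of measures on $\X$ with values in $\N_0\cup\{\infty\}$ that are finite on
each $B_n$, endowed with the $\sigma$-field generated by the evaluations. A Poisson
process $\eta$ with intensity measure $\Lambda$ can be regarded as a random element
of $\bN$. Throughout, $1/\infty:=0$ and $0\cdot\infty:=0$, and monotonicity is
meant in the weak sense.

We use two textbook formulae. The first is the {\em Mecke formula}
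\cite[Theorem 4.1]{LP},
\begin{align}\label{mecke}
\E\Big[\int h(x,\eta)\,\eta(dx)\Big]=\int\E[h(x,\eta+\delta_x)]\,\Lambda(dx),
\end{align}
valid for measurable $h\colon\X\times\bN\to[0,\infty]$. The second is
\begin{align}\label{expo}
\E\Big[\exp\Big(\int v\,d\eta\Big)\Big]=\exp\Big(\int(e^{v}-1)\,d\Lambda\Big)
\end{align}
for measurable $v\colon\X\to[0,\infty)$. For simple $v$ this is the moment
generating function of independent Poisson variables, and monotone convergence
gives the general case.

If $X'$ is an independent copy of a random variable $X$ and if $a(X)$, $b(X)$ and
their product are integrable, then multiplying out shows that
\begin{align}\label{sym}
2\,\Cov(a(X),b(X))=\E\big[(a(X)-a(X'))(b(X)-b(X'))\big].
\end{align}
In particular the covariance is at most $0$ if $a$ is increasing and $b$ is
decreasing. This is Chebyshev's inequality for monotone functions.

Put $\tau(z):=(1-e^{-z})/z$ for $0<z<\infty$, as well as $\tau(0):=1$ and
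$\tau(\infty):=0$. For finite $z$ we have $\tau(z)=e^{-z}\sum_{n\ge0}z^n/(n+1)!$.
Hence every measurable $B\subset\X$ satisfies
\begin{align}\label{tau}
\E\Big[\frac{1}{1+\eta(B)}\Big]=\tau(\Lambda(B)),
\end{align}
both sides being zero if $\Lambda(B)=\infty$. The next lemma is an elementary case
of the Harris--FKG inequality, and we prove it directly.

\begin{Lemma}\label{lcorr}
Let $f\colon\bN\to[0,\infty]$ be measurable with $\E[f(\eta)]<\infty$ and
$f(\mu+\delta_x)\ge f(\mu)$ for all $\mu$ and $x$. Then, for each measurable
$B\subset\X$,
\begin{align*}
\E\Big[\frac{f(\eta)}{1+\eta(B)}\Big]\le\tau(\Lambda(B))\,\E[f(\eta)].
\end{align*}
\end{Lemma}
\begin{proof}
If $\Lambda(B)\in\{0,\infty\}$, then $\eta(B)=\Lambda(B)$ a.s.\ and equality holds.
Otherwise, given $\eta(B)=n$, the process consists of $n$ independent points with
distribution $\Lambda(\cdot\cap B)/\Lambda(B)$ and an independent Poisson process
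outside $B$, whose law does not depend on $n$. Therefore
$a(n):=\E[f(\eta)\mid\eta(B)=n]$ is increasing. Now apply \eqref{sym} with
$X=\eta(B)$ and $b(n)=1/(1+n)$, and use \eqref{tau}.
\end{proof}

\section{General Boolean models}\label{sgeneral}

We work in the setting of \cite[Section 3]{GL}. Thus $\Y$ is a locally compact
Hausdorff space which is separable in the sense of \cite{Mat}, that is, has a
countable base. The space $\F$ of its closed subsets carries the Borel
$\sigma$-field of the Fell topology, and $\F'\subset\F$ is a measurable class that
is stable under finite unions. We fix a Borel measure $\rho$ on $\Y$, not
necessarily $\sigma$-finite, for which $K\mapsto\rho(K)$ is finite and measurable
on $\F'$. We take $\X=\F'$ in Section \ref{spoisson} and suppose that
\begin{align}\label{int}
\int\rho(K)\,\Lambda(dK)<\infty.
\end{align}

Let $Z(\mu)$ be the union of the atoms of $\mu\in\bN$, and put $Z:=Z(\eta)$ and
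$F:=\rho(Z)$. By subadditivity,
\begin{align}\label{FS}
F\le S:=\int\rho(K)\,\eta(dK),
\end{align}
and $\E[S]<\infty$ by \eqref{mecke} and \eqref{int}. With
$\F'_y:=\{K\in\F':y\in K\}$, the number of particles covering $y\in\Y$ is
$N_y:=\eta(\F'_y)$. We call
\begin{align*}
w(K,\mu):=\int_K\frac{\rho(dy)}{\max\{\mu(\F'_y),1\}},\quad K\in\F',\ \mu\in\bN,
\end{align*}
the {\em share} of $K$ in the configuration $\mu$.

These quantities are measurable for routine reasons. The maps
$(K,y)\mapsto\I\{y\in K\}$ and $(K,L)\mapsto K\cup L$ are measurable; see
\cite[Theorem 2-5-1 and Corollary 1-2-1]{Mat}. As $\F'$ is a Borel space, we can
write $\mu=\sum_i\delta_{K_i}$ with $K_i$ depending measurably on $\mu$; see
\cite[Section 6.1]{LP}. So $\mu(\F'_y)=\sum_i\I\{y\in K_i\}$ is measurable in
$(\mu,y)$. If only the first $n$ atoms are kept, then $\rho(Z(\mu))$ and, by
inclusion--exclusion, $w(K,\mu)$ are fixed linear combinations of $\rho$-measures
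of unions formed from $K,K_1,\ldots,K_n$, and hence measurable. It remains to let
$n\to\infty$, using monotone and dominated convergence, respectively.

The measure $\nu^*$ on $[0,\infty)$ appearing in \eqref{intro1} is defined by
\begin{align*}
\nu^*:=\int\I\{\rho(K)\in\cdot\}\frac{\rho^*(K)}{\rho(K)}\,\Lambda(dK),
\quad\text{where}\quad
\rho^*(K):=\int_K\tau(\Lambda(\F'_y))\,\rho(dy)
\end{align*}
and $0/0:=0$. By \eqref{tau}, $\rho^*(K)=\E[w(K,\eta+\delta_K)]$ is the mean share
of a particle $K$ added to the model. In particular, $\rho^*$ is measurable and
$\rho^*(K)\le\rho(K)$.

The following proposition is the core of the proof.

\begin{Prop}\label{key}
Assume \eqref{int}. Then $\E[F]=\int u\,\nu^*(du)$. If
$g\colon[0,\infty)\to[0,\infty)$ is increasing and $\E[g(F+u)]<\infty$ for all
$u\ge0$, then
\begin{align}\label{ekey}
\E[Fg(F)]\le\int u\,\E[g(F+u)]\,\nu^*(du).
\end{align}
\end{Prop}
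\begin{proof}
Almost surely $\int N_y\,\rho(dy)=S<\infty$, so that $1\le N_y<\infty$ for
$\rho$-a.e.\ $y\in Z$. Such a point is counted with weight $1/N_y$ by each of $N_y$
particles. Hence the shares add up to $F$:
\begin{align*}
F=\int w(K,\eta)\,\eta(dK)\quad\text{a.s.}
\end{align*}
Set $g(\infty):=\infty$. We apply in turn the Mecke formula, the bound
$\rho(Z\cup K)\le F+\rho(K)$, and Lemma \ref{lcorr} with $B=\F'_y$ and
$f(\mu)=g(\rho(Z(\mu))+\rho(K))$. This gives
\begin{align*}
\E[Fg(F)]
&=\int\int_K\E\Big[\frac{g(\rho(Z\cup K))}{1+N_y}\Big]\,\rho(dy)\,\Lambda(dK)\\
&\le\int\int_K\E\Big[\frac{g(F+\rho(K))}{1+N_y}\Big]\,\rho(dy)\,\Lambda(dK)
\le\int\rho^*(K)\,\E[g(F+\rho(K))]\,\Lambda(dK),
\end{align*}
where Fubini's theorem applies in the first line because $\rho(K)<\infty$. The last
expression is the right-hand side of \eqref{ekey}. For $g=1$ on $[0,\infty)$ both
inequalities are equalities by \eqref{tau}, which proves the formula for $\E[F]$.
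\end{proof}

Let $\phi(z):=e^z-1-z$ for $z\in\R$ and
\begin{align*}
s_0:=\sup\Big\{s>0:\int\I\{\rho(K)>1\}e^{s\rho(K)}\,\Lambda(dK)<\infty\Big\}.
\end{align*}

\begin{Theorem}[{\cite[Theorem 3.4]{GL}}]\label{tmain}
Assume \eqref{int} and $s_0>0$. Then
\begin{align*}
\P(F-\E[F]\ge r)\le
\exp\Big(\inf_{0<s<s_0}\Big(\int\phi(su)\,\nu^*(du)-sr\Big)\Big),\quad r>0.
\end{align*}
\end{Theorem}
\begin{proof}
Let $0\le s<s_0$. Since $e^{su}-1\le u(e^s-1)$ for $0\le u\le1$, we have
$\int(e^{s\rho(K)}-1)\,\Lambda(dK)<\infty$. By \eqref{FS} and \eqref{expo},
$M(s):=\E[e^{sF}]$ is therefore finite, and hence continuously differentiable, on
$[0,s_0)$. Proposition \ref{key} with $g(x)=e^{sx}$ reads
$M'(s)\le M(s)\int ue^{su}\,\nu^*(du)$. Together with the formula for $\E[F]$ this
gives
\begin{align}\label{ode}
\frac{d}{ds}\log\E\big[e^{s(F-\E[F])}\big]\le\int u(e^{su}-1)\,\nu^*(du).
\end{align}
Integration yields $\log\E[e^{s(F-\E[F])}]\le\int\phi(su)\,\nu^*(du)$, and Markov's
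inequality completes the proof.
\end{proof}

To pass to Lipschitz functions we need not return to the Poisson process. It is
enough to compare two covariances on the real line. For related uses of
one-dimensional covariance representations we refer to \cite{Sau}.

\begin{Theorem}[{\cite[Theorem 3.5]{GL}}]\label{tlip}
Assume \eqref{int} and $s_0>0$. Let $c>0$ and let $T\colon[0,\infty)\to\R$ satisfy
$|T(x)-T(x')|\le c|x-x'|$ for all $x,x'\ge0$. Then, with $G:=T(F)$,
\begin{align*}
\P(G-\E[G]\ge r)\le
\exp\Big(\inf_{0<s<s_0/c}\Big(\int\phi(csu)\,\nu^*(du)-sr\Big)\Big),\quad r>0.
\end{align*}
\end{Theorem}
\begin{proof}
Passing to $(T-T(0))/c$ and rescaling $r$ and $s$, we may assume that $c=1$ and
$T(0)=0$. Fix $s\in(0,s_0)$ and define the increasing function
\begin{align*}
g(x):=s\int_0^xe^{sT(v)}\,dv,\quad x\ge0.
\end{align*}
We have $|G|\le F$ and $g(x)\le e^{sx}$, so the finiteness of $M$ on $[0,s_0)$ makes
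all expectations below finite. The function $e^{sT}$ is locally Lipschitz and
$|(e^{sT})'|\le g'$ almost everywhere. Hence
\begin{align*}
(T(x)-T(x'))\big(e^{sT(x)}-e^{sT(x')}\big)\le(x-x')(g(x)-g(x')),\quad x,x'\ge0.
\end{align*}
Moreover, $T(x+v)\le T(x)+v$ for $v\ge0$ implies that
$g(x+u)-g(x)\le e^{sT(x)}(e^{su}-1)$ for $u\ge0$. From \eqref{sym} and Proposition
\ref{key} we now obtain
\begin{align*}
\Cov\big(G,e^{sG}\big)\le\Cov(F,g(F))
&\le\int u\,\E[g(F+u)-g(F)]\,\nu^*(du)\\
&\le\E\big[e^{sG}\big]\int u(e^{su}-1)\,\nu^*(du).
\end{align*}
After division by $\E[e^{sG}]$ this is \eqref{ode} with $G$ in place of $F$. We
integrate and apply Markov's inequality as before.
\end{proof}

\begin{Rem}\rm
The lower tail (cf.\ \cite[Remark 2.4]{GL}) requires only \eqref{int}. For $s>0$,
Proposition \ref{key} with $g(x)=1-e^{-sx}$ gives
$\E[Fe^{-sF}]\ge\E[e^{-sF}]\int ue^{-su}\,\nu^*(du)$. Integrating as above, we get
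$\log\E[e^{-s(F-\E[F])}]\le\int\phi(-su)\,\nu^*(du)$ and thus
\begin{align*}
\P(F-\E[F]\le-r)\le
\exp\Big(\inf_{s>0}\Big(\int\phi(-su)\,\nu^*(du)-sr\Big)\Big),\quad r>0.
\end{align*}
\end{Rem}

\begin{Rem}\rm
Suppose that $\E[F]>0$ and let $U$ be independent of $F$ with distribution
$u\,\nu^*(du)/\E[F]$. Proposition \ref{key} says that the size biased version of $F$
is stochastically dominated by $F+U$. For a nonnegative infinitely divisible
variable with L\'evy measure $\nu^*$ and no drift, the corresponding relation is an
equality in distribution; see \cite{AGK}. This explains the form of the bound in
Theorem \ref{tmain}. If $\rho(K)\le a$ for $\Lambda$-a.e.\ $K$, then $U\le a$, and
$F$ admits a bounded size bias coupling in the sense of \cite{AB}.
\end{Rem}

\section{Stationary Boolean models}

Let $\Y=\R^d$ and $\F'=\F$, and write $\lambda_d$ for Lebesgue measure. Consider the
intensity measure
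\begin{align*}
\Lambda=\iint\I\{K+x\in\cdot\}\,dx\,\Q(dK),
\end{align*}
where $\Q$ is $\sigma$-finite and $\gamma_1:=\int\lambda_d(K)\,\Q(dK)\in(0,\infty)$.
The volume fraction of $Z$ is $p:=1-e^{-\gamma_1}$. In this case Theorem
\ref{tmain} takes the following form.

\begin{Cor}[{\cite[Theorem 4.2]{GL}}]
Let $W\subset\R^d$ be a Borel set of finite volume and $F:=\lambda_d(Z\cap W)$. Then,
for all $r>0$,
\begin{align*}
\P(F-\E[F]\ge r)\le\exp\Big(\inf_{s>0}\Big(\frac{p}{\gamma_1}
\iint\phi\big(s\lambda_d((K+x)\cap W)\big)\,dx\,\Q(dK)-sr\Big)\Big).
\end{align*}
\end{Cor}
\begin{proof}
Particles of volume zero affect neither side, so we discard them. We have
$\Lambda(\F'_y)=\gamma_1$ for all $y$, and hence
$\int\lambda_d(K\cap B)\,\Lambda(dK)=\gamma_1\lambda_d(B)$ for all Borel sets $B$.
This shows that $\Lambda$ is $\sigma$-finite and that $\rho:=\lambda_d(\cdot\cap W)$
satisfies \eqref{int}. Since $\rho$ is finite, $s_0=\infty$. Finally,
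$\rho^*(K)=(p/\gamma_1)\rho(K)$, and Theorem \ref{tmain} applies.
\end{proof}

\begin{Rem}\rm
A covered volume is usually size biased by conditioning on the event that a given
point is covered; see \cite{GP}. This is not possible for the lower-dimensional
Hausdorff measures admitted in \cite[Example 3.9]{GL}. For a stationary process of
segments in the plane, say, each fixed point is almost surely uncovered, although
the length of $Z$ in a disc has positive mean. Proposition \ref{key} includes this
case, because its proof exchanges expectation and $\rho$-integration only on a
single particle.
\end{Rem}

\end{document}
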